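\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CP}{\mathfrak{A}\rtimes_\alpha\mathbb{Z}^d}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\sa}{\mathfrak{sa}}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Metric Twisted Spectral Triples from Two Linear Equations]
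{Metric Twisted Spectral Triples on $\Z^d$-Crossed Products from Two Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Latr\'emoli\`ere's theorem that a metric spectral triple over $\A$, an action $\alpha$ of $\Z^d$ and an adapted weight produce a $\kappa$-metric twisted spectral triple over $\CP$ for every $\kappa>0$. We show that the twist and the twisted commutator, with their full domain, are described by two linear equations between bounded operators. The closed graph property and lower semicontinuity follow by taking limits in these equations. Their matrix entries give the twisted commutator of every element of the domain, and the metric property then follows from a single average over the torus. The theorem is proved for the original twist and under the original hypotheses.
\end{abstract}

\maketitle
\tableofcontents

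\section{Introduction}

In noncommutative metric geometry, a Dirac operator measures distances between the states of a $C^\ast$-algebra \cite{Connes89}, and the first question about such a distance is whether it induces the weak* topology \cite{Rieffel98}. For crossed products, the standard Dirac operator is available when the action is equicontinuous. Latr\'emoli\`ere \cite{Lat} recently removed this restriction for actions of $\Z^d$ by damping the Dirac operator of the base with a weight. The resulting commutators must be twisted by a linear map, in the sense he introduced in \cite{LatFuzzy}. The aim of this note is to give a simpler proof of the main theorem of \cite{Lat}, which states that this construction is metric.

We recall the notions involved. We write $\B(\HH)$ for the algebra of bounded operators on a Hilbert space $\HH$, WOT for its weak operator topology, and $\sa(\A)$ for the self-adjoint part of a $C^\ast$-algebra $\A$.

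\begin{definition}
Let $\A\subseteq\B(\HH)$ be a unital $C^\ast$-algebra, let $D$ be a self-adjoint operator on $\HH$ with compact resolvent, and let $\rho$ be a linear map from a dense subspace $\dom\rho$ of $\A$ to $\B(\HH)$. Then $(\A,\HH,D,\rho)$ is a \emph{twisted spectral triple} if each $a\in\dom\rho$ preserves $\dom D$ and $[D,a]_\rho\coloneqq Da-\rho(a)D$ is bounded. When $\rho(a)=a$ throughout, $(\A,\HH,D)$ is a \emph{spectral triple}.
\end{definition}

A seminorm $\mathsf N$ on a subspace of $\sa(\A)$ defines the \emph{Monge--Kantorovich metric} between states,
\[
\mk_{\mathsf N}(\varphi,\psi)\coloneqq\sup\{|\varphi(a)-\psi(a)|:\mathsf N(a)\le1\}.
\]

\begin{definition}\label{metric-def}
Let $\kappa>0$. A twisted spectral triple $(\A,\HH,D,\rho)$ is \emph{$\kappa$-metric} if the following hold.
\begin{enumerate}
\item The space $\dom\rho\cap\sa(\A)$ is dense in $\sa(\A)$, and the Monge--Kantorovich metric of the seminorm $\max\{\|[D,a]_\rho\|,\kappa\|a-\rho(a)\|\}$ on this space metrizes the weak* topology on the states.
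\item Whenever a net $(a_j)$ in $\dom\rho$ satisfies $a_j\to a$ in norm, $\rho(a_j)\to T$ in the WOT, and $\sup_j\|[D,a_j]_\rho\|<\infty$, we have $a\in\dom\rho$ and $\rho(a)=T$.
\item $\rho(1)=1$.
\end{enumerate}
For a spectral triple, $\kappa$ plays no role and one says \emph{metric}.
\end{definition}

Given a metric spectral triple $(\A,\HH,D)$, an action $\alpha$ of $\Z^d$, an adapted weight $w$ and $\varepsilon>0$, Latr\'emoli\`ere defines an invertible Dirac operator $\nabla$ and a twist $\rho$ for $\CP$. He proves in \cite[Theorem 2.27]{Lat} that they form a $\kappa$-metric twisted spectral triple. This is Theorem \ref{main-thm} below.

The difficulty lies in the domain of $\rho$. Both $\nabla$ and, in general, $\rho$ are unbounded, and the twisted commutator is computed in \cite{Lat} only for Fourier polynomials. The proof there reaches the rest of the domain in stages. Two closed graph results give lower semicontinuity of the seminorm. Together with invariance under the dual action, this shows that smoothing does not increase the seminorm. Estimates for polynomials can then be transferred to general elements.

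We instead describe the whole domain at once. Let $R=\nabla^{-1}$, and let $W$ be multiplication by $w$. For a fixed diagonal contraction $X$, the assertion that $b\in\dom\rho$, $T=\rho(b)$ and $S=[\nabla,b]_\rho$ is equivalent to
\begin{equation}\label{system}
(T-b)W=[W,b]X\qquad\text{and}\qquad bR=R(T+SR).
\end{equation}
These equations are linear in $(b,T,S)$ and contain only bounded operators, so they pass to weak limits. Their matrix entries give a formula for $S$ which is valid for every $b\in\dom\rho$, and the estimates needed for compactness can be read from it. Thus we need neither the invariance of the twist or the seminorm under the dual action, nor the effect of smoothing on the seminorm, nor any transfer of estimates from polynomials. In particular, compactness no longer depends on lower semicontinuity.

Beyond textbook functional analysis, we use only Rieffel's criterion.

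\begin{theorem}[{\cite[Theorem 1.8]{Rieffel98}, \cite[Proposition 1.3]{OR}}]\label{rieffel-thm}
Let $\mu$ be a state of a unital $C^\ast$-algebra $\A$, and let $\mathsf N$ be a seminorm on a dense subspace of $\sa(\A)$ containing $1$, with $\mathsf N(1)=0$. Then $\mk_{\mathsf N}$ is a metric inducing the weak* topology on the states if and only if $\{a:\mathsf N(a)\le1,\ \mu(a)=0\}$ is totally bounded in norm.
\end{theorem}

Each of these two conditions forces $\mathsf N$ to vanish only on scalars, so this customary hypothesis can be omitted.

\medskip

Quantum metrics on crossed products by equicontinuous actions were studied by Bellissard, Marcolli and Reihani \cite{BMR}, by Hawkins, Skalski, White and Zacharias \cite{HSWZ}, by Klisse \cite{Klisse}, and by Austad, Kaad and Kyed \cite{AKK}. Kaad and Kyed \cite{KK} treated actions of $\Z$ without equicontinuity, working with seminorms rather than spectral triples.

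The closest work is \cite{Lat}, to which the construction and the theorem are due. In its application to quantum tori, it also uses matrix blocks and a truncated form of the first equation in \eqref{system}; see \cite[Lemma 3.16, Proposition 3.17 and Lemma 3.18]{Lat}. Those computations come after the metric theorem and are not used to prove it. Our contribution is to characterize the twist by \eqref{system} and to derive the theorem from this characterization.

The remaining tools are known. The second equation in \eqref{system} is a twisted form of the classical identity $[b,R]=R[\nabla,b]R$. Christensen \cite{Christensen} describes the domain of an ordinary commutator by means of infinite matrices. Isolating the components of a commutator through the Clifford relations, and obtaining compactness by averaging over a compact group, both go back to Rieffel \cite[Sections 2 and 4]{Rieffel98} and are used in \cite{Lat}. Li \cite[Theorem 4.1]{Li} made the averaging argument into a general criterion, which we do not need.

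\medskip

The next section recalls the construction, establishes \eqref{system}, and deduces the conditions of Definition \ref{metric-def}. We do not treat the convergence results for the spectral propinquity in \cite[Section 3]{Lat}.

\section{The Twisted Spectral Triple of the Crossed Product}

Throughout, $(\A,\HH,D)$ is a spectral triple, $\alpha$ is an action of $\Z^d$ on $\A$, and $\varepsilon,\kappa>0$. Set $\Lip(a)\coloneqq\|[D,a]\|$ if $a\in\A$ preserves $\dom D$ and $[D,a]$ is bounded, and $\Lip(a)\coloneqq\infty$ otherwise. Then $\Lip(a^\ast)=\Lip(a)$. As in \cite{Lat}, the metric property of the base refers to this seminorm. It will not be assumed before Subsection \ref{mk-sec}.

\subsection{Weights and matrices}

\begin{definition}
A function $w:\Z^d\to(0,1]$ with $w(0)=1$ is an \emph{admissible weight} if $r_w(k)\coloneqq\sup_n w(n+k)/w(n)$ is finite for each $k\in\Z^d$. It is \emph{adapted} if the seminorm
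\[
\Lip_w(a)\coloneqq\sup_{m\in\Z^d}w(m)\Lip(\alpha^{-m}(a))
\]
has a dense domain of finiteness $\A_w\subseteq\A$.
\end{definition}

Fix such a weight, and anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_{d+1}$ on $\C^q$. For $t\in\R^d$, put $\gamma(t)\coloneqq\sum_{j=1}^dt_j\gamma_j$. Then
\[
\gamma(t)\gamma(v)+\gamma(v)\gamma(t)=2\,t\cdot v,
\]
and $\|\gamma(t)\|$ is the Euclidean norm $|t|$. We omit tensor signs between operators.

The crossed product $\CP$ is the $C^\ast$-algebra generated on $\KK\coloneqq\ell^2(\Z^d,\HH)\otimes\C^q$ by the operators
\[
(\pi(a)\xi)_m=\alpha^{-m}(a)\xi_m,\qquad (U^k\xi)_m=\xi_{m-k}\qquad(a\in\A,\ k\in\Z^d).
\]
An operator $T\in\B(\KK)$ is determined by its matrix entries $T_{mn}\in\B(\HH\otimes\C^q)$, where $m,n\in\Z^d$. For $t\in\R^d$, let $\beta_t$ be conjugation by the unitary $(\xi_m)\mapsto(e^{it\cdot m}\xi_m)$, so that
\[
\beta_t(T)_{mn}=e^{it\cdot(m-n)}T_{mn}.
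\]
Integrals in $t$ are over $[-\pi,\pi]^d$ with normalized Lebesgue measure, and operator integrals are weak. The Fourier coefficient $\mathcal F_k(T)\coloneqq\int e^{-it\cdot k}\beta_t(T)\,dt$ keeps the entries of $T$ with $m-n=k$ and replaces the others by $0$. For $b\in\CP$, we have
\begin{equation}\label{entries}
b_{mn}\in\A\qquad\text{and}\qquad\mathcal F_k(b)=\pi(b_{0,-k})U^k,
\end{equation}
since this holds for the monomials $\pi(a)U^l$, whose span is dense.

\subsection{The Dirac operator}

Let $(D_w\xi)_m\coloneqq w(m)D\xi_m$ and $(\partial_j\xi)_m\coloneqq m_j\xi_m$, each on its maximal domain. On the intersection of these domains, define
\begin{equation}\label{nabla}
\nabla\coloneqq D_w\gamma_0+\sum_{j=1}^d\partial_j\gamma_j+\varepsilon\gamma_{d+1}.
\end{equation}
It acts on the $n$th coordinate by
\[
\nabla_n\coloneqq w(n)D\gamma_0+\gamma(n)+\varepsilon\gamma_{d+1},\qquad\dom\nabla_n=\dom D\otimes\C^q.
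\]

\begin{lemma}\label{dirac-lemma}
The operators $\nabla$ and $\nabla_n$ are self-adjoint and invertible. The inverse $R\coloneqq\nabla^{-1}$ is compact with $\|R\|\le\varepsilon^{-1}$, and $X\coloneqq D_w\gamma_0R$ is a contraction.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\HH$ with $De_i=\lambda_ie_i$. On the copy of $e_i\otimes\C^q$ in the $n$th coordinate, $\nabla$ acts by a Hermitian matrix $h_{n,i}$ whose square is the scalar
\[
s_{n,i}\coloneqq w(n)^2\lambda_i^2+|n|^2+\varepsilon^2.
\]
Hence $\dom\nabla=\{\xi\in\KK:\sum_{n,i}\|h_{n,i}\xi_{n,i}\|^2<\infty\}$. So $\nabla$ is the Hilbert direct sum of the $h_{n,i}$, and is self-adjoint. The same holds for $\nabla_n$, with $n$ fixed. The inequalities $s_{n,i}\ge\varepsilon^2$ and $s_{n,i}\ge w(n)^2\lambda_i^2$ give invertibility and the two norm bounds. A bound on $s_{n,i}$ leaves finitely many $n$ and, since $w(n)>0$, finitely many $i$ for each of them. Thus $R$ is compact.
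\end{proof}

Both $R$ and $X$ are diagonal, with entries $R_n=\nabla_n^{-1}$ and $X_n=w(n)D\gamma_0R_n$.

\subsection{The twist and its commutators}

Since $w(n+k)\le r_w(k)w(n)$, the shift $U^k$ preserves $\dom D_w$. Following \cite{Lat}, set
\[
\Psi_k\coloneqq U^k+M_kD_wU^k\gamma_0R,\qquad\text{where}\quad(M_k\xi)_m\coloneqq\Bigl(1-\frac{w(m-k)}{w(m)}\Bigr)\xi_m.
\]
In coordinates,
\begin{equation}\label{Psi}
(\Psi_k\xi)_{n+k}=\xi_n+\Bigl(\frac{w(n+k)}{w(n)}-1\Bigr)X_n\xi_n,
\end{equation}
so $\Psi_k$ is bounded. The twist, denoted by $\rho_\varepsilon$ in \cite{Lat}, is defined as follows.

\begin{definition}\label{twist-def}
An element $b\in\CP$ belongs to $\dom\rho$ if it preserves $\dom\nabla$ and there is $T\in\B(\KK)$ such that $\nabla b-T\nabla$ is bounded and
\begin{equation}\label{fourier}
\mathcal F_k(T)=\mathcal F_k(b)U^{-k}\Psi_k\qquad\text{for all }k\in\Z^d.
\end{equation}
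This prescribes all entries of $T$, and we set $\rho(b)\coloneqq T$.
\end{definition}

The next proposition is the main step. Recall that $(W\xi)_m=w(m)\xi_m$.

\begin{proposition}\label{key-prop}
For $b\in\CP$ and $T,S\in\B(\KK)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $b\in\dom\rho$, $T=\rho(b)$ and $S=[\nabla,b]_\rho$.
\item[(b)] $(T-b)W=[W,b]X$ and $bR=R(T+SR)$.
\item[(c)] For all $m,n\in\Z^d$, we have $\Lip(b_{mn})<\infty$ and
\begin{align}
T_{mn}&=b_{mn}+\Bigl(\frac{w(m)}{w(n)}-1\Bigr)b_{mn}X_n,\label{T}\\
S_{mn}&=w(m)[D,b_{mn}]\gamma_0+b_{mn}\gamma(m-n).\label{S}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Psi}, condition \eqref{fourier} written entry by entry is \eqref{T}. The $(m,n)$ entry of the first equation in (b) is
\[
w(n)(T_{mn}-b_{mn})=(w(m)-w(n))b_{mn}X_n,
\]
which is \eqref{T} again. So all three assertions contain the same condition on $T$, and we may assume that it holds.

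Since $R$ maps $\KK$ bijectively onto $\dom\nabla$, the second equation in (b) says that
\[
bR\eta\in\dom\nabla\quad\text{and}\quad\nabla bR\eta=T\eta+SR\eta\qquad\text{for all }\eta\in\KK.
\]
Substituting $\xi=R\eta$, this means that $b$ preserves $\dom\nabla$ and that $S=\nabla b-T\nabla$ there. Thus (a) and (b) are equivalent.

As $R$ is diagonal, the same equation has entries $b_{mn}R_n=R_m(T_{mn}+S_{mn}R_n)$. By the same substitution, they say that $b_{mn}$ preserves $\dom D\otimes\C^q$ and that $S_{mn}=\nabla_mb_{mn}-T_{mn}\nabla_n$ there. By \eqref{T},
\[
T_{mn}\nabla_n=b_{mn}\bigl(\nabla_n+(w(m)-w(n))D\gamma_0\bigr)=b_{mn}\bigl(\nabla_m-\gamma(m-n)\bigr).
\]
Since $b_{mn}\in\A$ commutes with every $\gamma_j$, the operator $\nabla_mb_{mn}-T_{mn}\nabla_n$ is therefore the right side of \eqref{S}. If it agrees with the bounded operator $S_{mn}$, then $[D,b_{mn}]$ is bounded, because $w(m)>0$. Thus (b) and (c) are equivalent.
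\end{proof}

\begin{corollary}\label{triple-cor}
The quadruple $(\CP,\KK,\nabla,\rho)$ is a twisted spectral triple with $\rho(1)=1$, and the self-adjoint elements of $\dom\rho$ are dense in $\sa(\CP)$. For $a\in\A_w$ and $k\in\Z^d$, we have $\pi(a)U^k\in\dom\rho$ and
\begin{equation}\label{monomial}
\begin{aligned}
\rho(\pi(a)U^k)&=\pi(a)\Psi_k,\\
[\nabla,\pi(a)U^k]_\rho&=[D_w,\pi(a)]U^k\gamma_0+\pi(a)U^k\gamma(k).
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
The equations in (b) are linear and have the solution $(b,T,S)=(1,1,0)$. So $\dom\rho$ is a subspace, $\rho$ is linear, and $\rho(1)=1$.

Let $a\in\A_w$. The diagonal operator with entries $w(m)[D,\alpha^{-m}(a)]$ has norm $\Lip_w(a)<\infty$. Hence $\pi(a)$ preserves $\dom D_w$, and this operator is $[D_w,\pi(a)]$. The two right sides of \eqref{monomial} are thus bounded, and their entries are \eqref{T} and \eqref{S} for $b=\pi(a)U^k$. Proposition \ref{key-prop} gives $b\in\dom\rho$ and \eqref{monomial}.

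The span of these monomials is dense because $\A_w$ is dense. It is closed under adjoints, since $(\pi(a)U^k)^\ast=\pi(\alpha^{-k}(a^\ast))U^{-k}$ and $\Lip_w(\alpha^{-k}(a^\ast))\le r_w(-k)\Lip_w(a)$. So its self-adjoint part is dense in $\sa(\CP)$. Lemma \ref{dirac-lemma} supplies the required properties of $\nabla$.
\end{proof}

\subsection{The seminorm}

For $b\in\dom\rho$, set
\[
\Lip_\kappa(b)\coloneqq\max\{\|[\nabla,b]_\rho\|,\ \kappa\|b-\rho(b)\|\},
\]
and let $\Lip_\kappa=\infty$ on the rest of $\CP$. By \eqref{monomial}, $\Lip_\kappa(\pi(a))=\Lip_w(a)$ for $a\in\A_w$.

\begin{corollary}\label{closed-cor}
The twist $\rho$ satisfies condition \textup{(2)} of Definition \ref{metric-def}, and $\Lip_\kappa$ is lower semicontinuous on $\CP$.
\end{corollary}

\begin{proof}
Suppose that $b_j\to b$ in norm, that $\rho(b_j)\to T$ in the WOT, and that the net $[\nabla,b_j]_\rho$ is bounded. Closed balls are WOT compact, so this net has a WOT limit $S$ along a subnet. Multiplication by a fixed operator is WOT continuous, so $(b,T,S)$ satisfies the equations in (b). Hence $b\in\dom\rho$, $\rho(b)=T$ and $[\nabla,b]_\rho=S$.

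Now suppose that $b_j\to b$ in norm and $\Lip_\kappa(b_j)\le c$. Then $\|b_j-\rho(b_j)\|\le c/\kappa$, so $\rho(b_j)$ has a WOT limit $T$ along a subnet, and the previous paragraph applies. The limits satisfy $\|S\|\le c$ and $\|b-T\|\le c/\kappa$, so $\Lip_\kappa(b)\le c$.
\end{proof}

\subsection{The metric on the state space}\label{mk-sec}

Fix a state $\mu$ of $\A$. Then $\nu(b)\coloneqq\mu(b_{00})$ defines a state of $\CP$.

\begin{proposition}\label{compact-prop}
If $(\A,\HH,D)$ is metric, then the set
\[
E\coloneqq\{b\in\dom\rho:\|[\nabla,b]_\rho\|\le1,\ \nu(b)=0\}
\]
is totally bounded.
\end{proposition}

\begin{proof}
The set $Q\coloneqq\{a\in\A:\Lip(a)\le1,\ |\mu(a)|\le1\}$ is totally bounded, by Theorem \ref{rieffel-thm} applied to the real and imaginary parts of $a-\mu(a)1$.

Let $b\in E$, and write $S=[\nabla,b]_\rho$ and $a_k=b_{0,-k}$. For $t\in\R^d$, put
\[
A\coloneqq\tfrac12(\gamma_0S+S\gamma_0),\qquad C_t\coloneqq\tfrac12(\gamma(t)S+S\gamma(t)).
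\]
Then $\|A\|\le1$ and $\|C_t\|\le|t|$. By \eqref{S} and the Clifford relations,
\begin{equation}\label{components}
A_{mn}=w(m)[D,b_{mn}],\qquad(C_t)_{mn}=\bigl(t\cdot(m-n)\bigr)b_{mn}.
\end{equation}
In particular, $A_{0,-k}=[D,a_k]$ gives $\Lip(a_k)\le1$. For $k\ne0$, the entry $(C_k)_{0,-k}=|k|^2a_k$ gives $\|a_k\|\le1$, while $\mu(a_0)=\nu(b)=0$. So $a_k\in Q$ for all $k$.

Comparing entries with \eqref{components} also shows that
\[
\beta_t(b)-b=i\int_0^1\beta_{st}(C_t)\,ds,\qquad\text{so}\qquad\|\beta_t(b)-b\|\le|t|.
\]
Given $\delta>0$, choose a Fej\'er kernel $f(t)=\sum_{k\in F}c_ke^{-it\cdot k}$, with $F$ finite, such that $f\ge0$, $\int f(t)\,dt=1$ and $\int|t|f(t)\,dt<\delta$. By \eqref{entries},
\[
\Bigl\|b-\sum_{k\in F}c_k\pi(a_k)U^k\Bigr\|=\Bigl\|\int f(t)\bigl(b-\beta_t(b)\bigr)\,dt\Bigr\|<\delta.
\]
As $f$ does not depend on $b$, the set $E$ lies within $\delta$ of the totally bounded set $\sum_{k\in F}c_k\pi(Q)U^k$. Since $\delta$ is arbitrary, $E$ is totally bounded.
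\end{proof}

We can now collect the conclusions of \cite[Theorem 2.27]{Lat}.

\begin{theorem}[Latr\'emoli\`ere]\label{main-thm}
Let $\alpha$ be an action of $\Z^d$ on the algebra of a metric spectral triple $(\A,\HH,D)$, let $w$ be an adapted admissible weight, and let $\varepsilon,\kappa>0$. With $\nabla$ given by \eqref{nabla} and $\rho$ by Definition \ref{twist-def},
\[
\bigl(\CP,\ \ell^2(\Z^d,\HH)\otimes\C^q,\ \nabla,\ \rho\bigr)
\]
is a $\kappa$-metric twisted spectral triple. In detail:
\begin{enumerate}
\item[(i)] $\nabla$ is self-adjoint, has compact resolvent, and satisfies $\|\nabla^{-1}\|\le\varepsilon^{-1}$.
\item[(ii)] For $a\in\A_w$ and $k\in\Z^d$,
\begin{align*}
\rho(\pi(a)U^k)&=\pi(a)\bigl(U^k+(M_kD_wU^k\otimes\gamma_0)\nabla^{-1}\bigr),\\
[\nabla,\pi(a)U^k]_\rho&=[D_w,\pi(a)]U^k\otimes\gamma_0+\sum_{j=1}^dk_j\pi(a)U^k\otimes\gamma_j.
\end{align*}
\item[(iii)] $\Lip_\kappa$ is lower semicontinuous, and the Monge--Kantorovich metric of its restriction to self-adjoint elements metrizes the weak* topology on the states of $\CP$.
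\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{dirac-lemma} gives (i). Corollary \ref{triple-cor} gives the twisted spectral triple, the formulas in (ii), the equality $\rho(1)=1$ and the density required in Definition \ref{metric-def}. Corollary \ref{closed-cor} gives condition (2) of that definition and lower semicontinuity. Finally, $\Lip_\kappa(1)=0$, and $\{b=b^\ast:\Lip_\kappa(b)\le1,\ \nu(b)=0\}$ is contained in $E$. Proposition \ref{compact-prop} and Theorem \ref{rieffel-thm} give the metric property.
\end{proof}

\begin{remark}[Comparison and scope]
Corollary \ref{triple-cor} does not assume that the base is metric, so it also reproves \cite[Theorem 2.12]{Lat}. In \cite{Lat}, the seminorm is extended to elements which are not self-adjoint by $\max\{\Lip_\kappa(b),\Lip_\kappa(b^\ast)\}$. This extension is lower semicontinuous by Corollary \ref{closed-cor}, and it defines the same metric. Since the operator, the twist and its domain are those of \cite{Lat}, Theorem \ref{main-thm} can be used without change in the examples and convergence results of that paper.
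\end{remark}

\end{document}
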